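\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\D{\mathrm{D}}
\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\MF{\mathrm{MF}}
\def\thick{\mathrm{thick}}
\def\st{\mathrm{st}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\fm{\mathfrak{m}}
\def\Ac{A_{\mathrm{con}}}
\def\Bc{B_{\mathrm{con}}}

\title{Contraction algebra and the equation of a three-dimensional flop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{Hua}, Hua proved that the singularity of a 3-fold flopping contraction is determined by the Morita class of its $\ZZ/2$-graded $A_\infty$ contraction algebra. In this paper, we give an elementary proof which needs neither Kontsevich formality nor the Mather--Yau theorem. We read a Morita bimodule as a matrix factorization of the difference of the two equations. Anticommutators of null-homotopies then show that the equations agree modulo the square of the Jacobian ideal.
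\end{abstract}

\section{Introduction}\label{sec:intro}

In \cite{DW}, Donovan and Wemyss attached to a 3-fold flopping contraction $X\to Y$ a finite dimensional algebra $\Ac$, the \emph{contraction algebra}, and conjectured that it determines the completed local ring at the singular point of $Y$. Hua and Toda \cite{HT} identified $\Ac$ with the cohomology of the endomorphism dg-algebra of a matrix factorization, which makes it a $\ZZ/2$-graded $A_\infty$-algebra. They proposed an $A_\infty$-version of the conjecture and proved it for weighted homogeneous singularities. The general case is the following theorem of Hua \cite{Hua}, of which we give a new proof.

\begin{theorem}[Theorem \ref{mainthm}]\label{introthm}
Let $X\to Y$ and $X'\to Y'$ be flopping contractions of smooth quasi-projective 3-folds, with isolated singular points $p\in Y$, $p'\in Y'$ and contraction algebras $\Ac$, $\Bc$. Then $\hat\cO_{Y,p}\cong\hat\cO_{Y',p'}$ if and only if $\Ac$ and $\Bc$ are Morita equivalent as $\ZZ/2$-graded $A_\infty$-algebras.
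\end{theorem}

The $A_\infty$-structures are defined using equations $W$ and $V$ of the two singularities. The ``if'' part holds for all choices of equations. In the ``only if'' part the equations are to be matched by the given isomorphism. This convention is implicit in \cite{Hua}, and Remark \ref{example} shows that it is necessary.

The earlier proofs known to us first recover the Tjurina algebra and then apply the theorem of Mather and Yau \cite{MY}. Hua starts from Dyckerhoff's isomorphism \cite{Dyc} between Hochschild cohomology and the Milnor algebra. He identifies the class of $W$ with that of the $A_\infty$-products by a lemma of Efimov \cite{Efi}, which rests on Kontsevich formality, and he proves that the latter class is Morita invariant. Hua and Keller \cite[Theorem 5.9]{HK} obtain the Tjurina algebra as $HH^0$ of the $\ZZ$-graded dg singularity category. They use Keller's comparison with singular Hochschild cohomology \cite{Ke18}, which requires the smoothness of the bounded derived category, and the computation of the Hochschild cohomology of hypersurfaces.

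Our approach is to compare the equations directly. A Morita bimodule is a factorization $(K,\delta)$ of $W(x)-V(y)$, and its endomorphism ring up to homotopy is the Milnor algebra of both $W$ and $V$. Lift the resulting isomorphism to a change of coordinates $y=\varphi(x)$. On the ideal of functions that act null-homotopically on $K$, the anticommutator of null-homotopies defines a bilinear form. Evaluating it on the homotopies $\delta/2$ and $\partial\delta/\partial x_i$ gives
\[
W-V\circ\varphi\in(\partial_1W,\ldots,\partial_nW)^2 .
\]
This is Lemma \ref{key}, the new step in the paper. An error of this size is removed by Taylor's formula.

The other ingredients are known, and we include short proofs so that the whole argument is in view. The description of bimodules by factorizations and the computation with the diagonal are due to Dyckerhoff \cite{Dyc}, and the Taylor argument is due to Tougeron \cite{Tou}. Null-homotopies such as $\partial\delta/\partial x_i$ and the associated Clifford relations appear in the work of Dyckerhoff and Murfet \cite{DM,Mur}. The idea of remembering a function modulo the square of its Jacobian ideal underlies Joyce's d-critical loci \cite{Joy}. We quote only the foundational facts recalled in Section \ref{sec:pre}.

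Our argument uses the $\ZZ/2$-grading. It does not reprove the $\ZZ$-graded theorem of \cite{HK}, which is the one needed in the solution of the original Donovan--Wemyss conjecture by Jasso, Keller and Muro \cite{JKM}. See \cite{Boo} for a recent account of that subject.

Section \ref{sec:pre} recalls the definitions and states the theorem precisely. Section \ref{sec:mf} turns a Morita equivalence into a factorization, and Section \ref{sec:proof} extracts the change of coordinates from it. Readers who know \cite{Dyc} may look at the statements of Propositions \ref{reduction} and \ref{kernel} and go on to Section \ref{sec:proof}.

\section{Contraction algebra and its $A_\infty$-structure}\label{sec:pre}

All algebras, isomorphisms and bimodules are over $\CC$. Dg-algebras and dg-modules are $\ZZ/2$-graded, and $[\ ,\ ]$ is the graded commutator. We write $\thick(L)$ for the smallest triangulated subcategory that contains an object $L$ and is closed under direct summands.

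\subsection{Contraction algebra}\label{subsec:con}

Let $X\to Y$ and $p$ be as in Theorem \ref{introthm}. Put $R=\hat\cO_{Y,p}$ and $\hat X=X\times_Y\mathrm{Spec}\,R$. Let $\cO_{\hat X}\oplus\cN$ be Van den Bergh's tilting bundle and let $N=H^0(\hat X,\cN)$. We need two facts from \cite{VdB}: the $R$-module $N$ is maximal Cohen--Macaulay, and $\End_R(R\oplus N)$ has finite global dimension.

\begin{definition}[\cite{DW}]
The contraction algebra $\Ac$ is the quotient of $\End_R(R\oplus N)$ by the ideal of maps that factor through a free $R$-module.
\end{definition}

By Reid \cite{Re}, $R$ is a hypersurface. An \emph{equation} of $R$ is an element $W$ of $S=\CC[[x_1,\ldots,x_n]]$, where $n=4$, together with an isomorphism $S/(W)\cong R$. Since $p$ is an isolated singular point, $W$ has order at least two and an isolated critical point. The latter means that the Jacobian ideal $J_W=(\partial_1W,\ldots,\partial_nW)$ contains a power of the maximal ideal. Two power series are \emph{right equivalent} if an automorphism of $S$ takes one to the other.

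\subsection{$A_\infty$-structure and Morita equivalence}\label{subsec:morita}

Let $P$ be a commutative algebra and $f\in P$. A \emph{factorization} of $f$ is a $\ZZ/2$-graded $P$-module $L$ with an odd $P$-linear map $\delta$ such that $\delta^2=f$. We call it \emph{free} if $L$ is a free graded module, and \emph{finite} if it is free of finite rank. For two factorizations of $f$, the module $\Hom_P(L,L')$ is a complex with differential $[\delta,-]$. The finite factorizations form a dg-category $\MF(P,f)$, whose homotopy category is triangulated. Tensor products add the elements $f$, and the dual $L^\vee$ is a factorization of $-f$.

Fix an equation $W$ of $R$. By Eisenbud \cite{Eis} and Buchweitz \cite{Buc}, the homotopy category of $\MF(S,W)$ is triangle equivalent to $\D_{sg}(R)=\D^b(\mathrm{mod}\,R)/\thick(R)$. Let $N^{\st}$ be the factorization that corresponds to $N$. The dg-algebra $\End_S(N^{\st})$ has cohomology $\Ac$, and its minimal model is by definition the $A_\infty$-structure on $\Ac$ \cite[Section 3]{HT}.

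Two dg-algebras or $A_\infty$-algebras are \emph{Morita equivalent} if the derived tensor product with some bimodule $M$ is an equivalence between their derived categories. We use the following basic facts; see \cite{Ke94}, and \cite[Section 5]{Dyc} for the $\ZZ/2$-graded setting.
\begin{enumerate}
\item[(M1)] Such an $M$ has an inverse bimodule for the derived tensor product.
\item[(M2)] Quasi-isomorphic algebras are Morita equivalent. In particular we may replace $\Ac$ by $\End_S(N^{\st})$.
\item[(M3)] If two finite factorizations generate the same thick subcategory, then their endomorphism dg-algebras are Morita equivalent.
\end{enumerate}

Here is the precise form of Theorem \ref{introthm}.

\begin{theorem}\label{mainthm}
In the situation of Theorem \ref{introthm}, let $W$ and $V$ be equations of $R=\hat\cO_{Y,p}$ and $R'=\hat\cO_{Y',p'}$. The resulting $\ZZ/2$-graded $A_\infty$-algebras $\Ac$ and $\Bc$ are Morita equivalent if and only if $W$ and $V$ are right equivalent. In particular:
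\begin{enumerate}
\item[(1)] If $\Ac$ and $\Bc$ are Morita equivalent for some choice of equations, then $R\cong R'$.
\item[(2)] If $R\cong R'$, then every equation of $R$ gives an equation of $R'$, and for these equations $\Ac$ and $\Bc$ are Morita equivalent.
\end{enumerate}
\end{theorem}

The formulation with right equivalence could also be reached by Hua's method, using the variant of the Mather--Yau theorem in \cite[Theorem I.2.28]{GLS}.

\section{Matrix factorizations and bimodules}\label{sec:mf}

This section collects known results in the form that we need. Lemma \ref{generation} goes back to Schoutens \cite{Sch}; see also \cite[Section 4]{Dyc} and \cite[Appendix A]{KMV}. That $N^{\st}$ is a generator is recorded in \cite[Proposition 3.1]{HT}. Proposition \ref{kernel} is essentially contained in \cite[Section 6]{Dyc}.

Let $(L,\delta)$ be a free factorization of $f\in P$, with a chosen homogeneous basis. A derivation $\partial$ of $P$ acts on matrix entries, and so gives a derivation of $\End_P(L)$. This is also valid in infinite rank, since each column has finitely many nonzero entries. From $\delta^2=f$ we get
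\begin{equation}\label{homotopies}
[\delta,\tfrac12\delta]=f,\qquad [\delta,\partial\delta]=\partial f .
\end{equation}

\subsection{Koszul factorizations}

Let $z=(z_1,\ldots,z_m)$ be a regular sequence in $P$ and let $f=\sum z_iw_i$. The associated \emph{Koszul factorization} of $f$ on $z$ is
\[
\kappa=\Big(\bigwedge\nolimits^\bullet P^m,\ \iota+\omega\Big),
\]
where $\iota$ is contraction with $(z_i)$ and $\omega$ is exterior multiplication by $(w_i)$. Projection to exterior degree zero gives a morphism $\epsilon:\kappa\to P/(z)$, where the target has $\delta=0$.

The factorization $\kappa$ is the tensor product of the rank one factorizations $(z_i,w_i)$, and the dual of $(z_i,w_i)$ is the shift of $(z_i,-w_i)$. Hence $\kappa^\vee$ is, up to shift, a Koszul factorization of $-f$ on $z$.

\begin{lemma}\label{koszul}
For every finite factorization $L$ of $-f$, the map $1\otimes\epsilon:L\otimes_P\kappa\to L/(z)L$ is a quasi-isomorphism.
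\end{lemma}

\begin{proof}
The map is surjective. Grade its kernel by exterior degree. Since $z$ is regular, $\iota$ is exact on the kernel. It lowers the degree by one, while the rest of the differential $d$ does not lower the degree. Let $c$ be a cycle in the kernel, with lowest component $c_j$. Then $\iota c_j=0$, so $c_j=\iota b$ with $b$ of degree $j+1$, and $c-db$ lies in degrees $>j$. After at most $m+1$ such steps we find that $c$ is a boundary.
\end{proof}

\begin{lemma}\label{generation}
Let $P$ be $\CC[[z]]$ or a localization of $\CC[z]$ with $P/(z)=\CC$. Suppose that the ideal generated by the partial derivatives of $f$ contains a power of $(z)$. Then every finite factorization $L$ of $f$ lies in $\thick(\kappa)$.
\end{lemma}

\begin{proof}
By \eqref{homotopies}, some power $z_i^e$ is null-homotopic on every finite factorization $G$. So $G$ is a summand of the cone of $z_i^e:G\to G$, which is an iterated extension of copies of the cone of $z_i:G\to G$. Applying this for $i=1,\ldots,m$ in turn gives $L\in\thick(L\otimes_P\kappa_0)$, where $\kappa_0$ is the ordinary Koszul complex on $z$.

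Let $\bar L=L/(z)L$, a finite dimensional complex of vector spaces. For $G\in\MF(P,f)$, Lemma \ref{koszul} applied to $\kappa_0$ and to $\kappa$ gives natural quasi-isomorphisms
\[
\Hom_P(G,L\otimes_P\kappa_0)\longrightarrow\Hom_P(G,\bar L)\longleftarrow\Hom_P(G,\bar L\otimes_\CC\kappa).
\]
By the Yoneda lemma, $L\otimes_P\kappa_0$ is homotopy equivalent to $\bar L\otimes_\CC\kappa$, and hence to $H^\bullet(\bar L)\otimes_\CC\kappa$. This is a finite sum of shifts of $\kappa$.
\end{proof}

\subsection{Change of generator}

Let $O=\CC[x_1,\ldots,x_n]_{(x)}$, and let $W$ be a \emph{polynomial} of order at least two with an isolated critical point at the origin. We also write $J_W$ for its Jacobian ideal in $O$. Choose a Koszul factorization $\kappa_W$ of $W$ on $x_1,\ldots,x_n$ over $O$, and put $E_W=\End_O(\kappa_W)$.

\begin{prop}\label{reduction}
If the polynomial $W$ is an equation of $R$, then $\Ac$ is Morita equivalent to $E_W$.
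\end{prop}

\begin{proof}
Put $U=R\oplus N$ and let $C$ be a finitely generated $R$-module. As $\End_R(U)$ has finite global dimension, $\Hom_R(U,C)$ has a finite resolution by projective modules $\Hom_R(U,U_i)$, where each $U_i$ is a summand of a finite sum of copies of $U$. Multiplying by the idempotent of the summand $R$ of $U$, we obtain an exact sequence
\[
0\to U_d\to\cdots\to U_0\to C\to0 .
\]
Thus $\thick(N)=\D_{sg}(R)$. By Lemma \ref{generation}, $\kappa_W\otimes_OS$ also generates the homotopy category of $\MF(S,W)$. So $\End_S(N^{\st})$ is Morita equivalent to $E_W\otimes_OS$ by (M3). Finally, $E_W\to E_W\otimes_OS$ is a quasi-isomorphism, because by Lemma \ref{koszul} both sides map quasi-isomorphically to $\Hom_O(\kappa_W,\CC)$.
\end{proof}

\subsection{The factorization of a Morita bimodule}

Let $V(y_1,\ldots,y_n)$ be a second such polynomial and let $O'=\CC[y]_{(y)}$. The ring $P=O\otimes_\CC O'$ is a localization of $\CC[x,y]$. Put $f=W(x)-V(y)$.

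\begin{prop}\label{kernel}
If $E_W$ and $E_V$ are Morita equivalent, then there is a free factorization $K$ of $f$ over $P$ with the following properties.
\begin{enumerate}
\item[(1)] $H^1\End_P(K)=0$.
\item[(2)] For $H=H^0\End_P(K)$, scalar multiplication induces isomorphisms
\[
O/J_W\xrightarrow{\ \sim\ }H\xleftarrow{\ \sim\ }O'/J_V .
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Bimodules are factorizations.} Let $T=\kappa_W\otimes_\CC\kappa_V^\vee$. Up to shift, it is a Koszul factorization of $f$ on $(x,y)$. An $E_V$-$E_W$-bimodule is a right dg-module over
\[
\Lambda=E_W\otimes_\CC E_V^{\mathrm{op}}=\End_P(T).
\]
As a graded algebra, $\Lambda$ is a matrix algebra over $P$. So $\Hom_P(T,-)$ and $-\otimes_\Lambda T$ are inverse equivalences between graded $P$-modules and graded $\Lambda$-modules. With the usual differentials on Hom and tensor products, they are inverse $P$-linear dg-equivalences between all factorizations of $f$ and dg $\Lambda$-modules.

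Let $M$ be a bimodule giving the Morita equivalence. We may assume that $M$ is semi-free over $\Lambda$. Then $K=M\otimes_\Lambda T$ is a free factorization, and
\begin{equation}\label{endK}
H^\bullet\End_P(K)=\Ext^\bullet_\Lambda(M,M).
\end{equation}

\emph{The diagonal.} Consider first the case $V=W$, with the diagonal bimodule $E_W$. This bimodule is $\Hom_P(T,O)$, where $O=P/(x_1-y_1,\ldots,x_n-y_n)$ has $\delta=0$. Write $f=\sum(x_i-y_i)w_i$, so that $w_i(x,x)=\partial_iW$, and let $\Delta$ be the associated Koszul factorization.

By Lemma \ref{koszul}, the map $\Hom_P(T,\Delta)\to\Hom_P(T,O)$ is a quasi-isomorphism. By Lemma \ref{generation} we have $\Delta\in\thick(T)$. Therefore $\Hom_P(T,\Delta)$ lies in $\thick(\Lambda)$ in the homotopy category of dg-modules, and so is homotopically projective. It follows that
\[
\Ext^\bullet_\Lambda(E_W,E_W)=H^\bullet\Hom_P(\Delta,O),
\]
with the identity corresponding to $\epsilon$. But $\Hom_P(\Delta,O)$ is the Koszul complex of $\partial_1W,\ldots,\partial_nW$. This sequence is regular, being a system of parameters of $O$. So the cohomology is $(O/J_W)\cdot\epsilon$, in even degree.

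\emph{The general case.} By (M1), the functor $M\otimes^L_{E_W}-$ is an equivalence from the derived category of $E_W$-$E_W$-bimodules to that of $E_V$-$E_W$-bimodules. It sends $E_W$ to $M$ and commutes with right multiplication by elements of $O$. Hence \eqref{endK} vanishes in odd degree, and $O/J_W\to H$ is an isomorphism. The functor $-\otimes^L_{E_V}M$ gives the same statement for $O'/J_V$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with a classical consequence of Taylor's formula.

\begin{lemma}[cf.\ \cite{Tou}]\label{taylor}
Let $F\in\CC[[x_1,\ldots,x_r]]$ have order at least three, and let $g\in J_F^2$. Then $F+g$ is right equivalent to $F$.
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal and let $u$ be the column vector $(\partial_iF)$, whose entries lie in $\fm^2$. Write $g=u^tGu$ and
\[
F(x+v)=F(x)+u^tv+v^tQ(x,v)v
\]
with matrices of power series $G$ and $Q$. Since $F\in\fm^3$, we can take $Q(0,0)=0$. A square matrix $Z$ over $\CC[[x]]$ satisfies $F(x+Zu)=F+g$ as soon as
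\[
Z=G-Z^tQ(x,Zu)Z .
\]
If $Z$ is changed by a matrix with entries in $\fm^k$, the right hand side changes by a matrix with entries in $\fm^{k+1}$. So iteration converges to a solution. The substitution $x\mapsto x+Zu$ is an automorphism because its linear part is the identity.
\end{proof}

\begin{corollary}\label{normal}
Let $W\in S$ have order at least two and an isolated critical point. Then $W$ is right equivalent to $W_0(x_1,\ldots,x_r)+x_{r+1}^2+\cdots+x_n^2$ for some $r$ and some polynomial $W_0$ of order at least three.
\end{corollary}

\begin{proof}
Bring the quadratic part to the form $x_{r+1}^2+\cdots+x_n^2$. Then remove the higher terms $x_ia$ with $i>r$, one degree at a time, by the substitutions $x_i\mapsto x_i-a/2$. This is the usual splitting lemma, and it gives the stated form with a power series $W_0$. As $J_{W_0}^2$ contains a power of the maximal ideal, Lemma \ref{taylor} allows us to truncate $W_0$.
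\end{proof}

The next lemma is the main point of the proof.

\begin{lemma}\label{key}
Let $K$ and $H$ be as in Proposition \ref{kernel}. Let $\varphi=(\varphi_1,\ldots,\varphi_n)$ be polynomials in $x$ with $\varphi(0)=0$ and invertible Jacobian matrix at $0$. Suppose that $y_j=\varphi_j(x)$ in $H$ for all $j$. Then $W-V\circ\varphi\in J_W^2$.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of $P\to H$. For $a\in I$, choose an odd $h_a\in\End_P(K)$ with $[\delta,h_a]=a$. For $a,b\in I$, the anticommutator $[h_a,h_b]$ is a cycle, since its differential is $[a,h_b]-[h_a,b]=0$. Define
\[
\beta(a,b)=\text{the class of }[h_a,h_b]\text{ in }H .
\]
Since $H^1\End_P(K)=0$, another choice of $h_a$ differs from the given one by a boundary $[\delta,e]$. This changes $[h_a,h_b]$ by the boundary $[\delta,[e,h_b]]$. So $\beta$, which is symmetric, is independent of the choices. It is $P$-bilinear, because $ch_a+c'h_{a'}$ is a null-homotopy of $ca+c'a'$. As $I$ annihilates $H$, we have $\beta(I^2,I)=0$.

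By \eqref{homotopies}, the elements $f$ and $\partial_iW=\partial f/\partial x_i$ lie in $I$, with null-homotopies $\frac12\delta$ and $\partial_i\delta$, where $\partial_i=\partial/\partial x_i$. For $b\in I$ we have $[\frac12\delta,h_b]=\frac12b$, which is zero in $H$. Differentiating $[\delta,h_b]=b$ gives $[\partial_i\delta,h_b]=\partial_ib-[\delta,\partial_ih_b]$. Therefore
\begin{equation}\label{values}
\beta(f,b)=0,\qquad \beta(\partial_iW,b)=\partial_ib\qquad\text{for all }b\in I .
\end{equation}

Put $g=W-V\circ\varphi$ and $t_j=y_j-\varphi_j(x)$. Both $t_j$ and $\partial V/\partial y_j$ lie in $I$, so Taylor's formula gives
\[
f-g=V(y-t)-V(y)\in I^2 .
\]
Hence $g\in I\cap O=J_W$, and $\beta(g,-)=\beta(f,-)=0$. Write $g=\sum_ia_i\,\partial_iW$ with $a_i\in O$. By \eqref{values},
\[
0=\beta(g,t_j)=-\sum_ia_i\,\partial_i\varphi_j\qquad\text{in }H=O/J_W
\]
for all $j$. The matrix $(\partial_i\varphi_j)$ is invertible over $O$. So every $a_i$ lies in $J_W$, and $g\in J_W^2$.
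\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mainthm}]
An automorphism of $S$ induces an isomorphism between dg-categories of factorizations, so a change of coordinates does not affect $\End_S(N^{\st})$. By Corollary \ref{normal}, we may assume that
\[
W=W_0(x_1,\ldots,x_r)+\sum_{i>r}x_i^2,\qquad V=V_0(y_1,\ldots,y_s)+\sum_{j>s}y_j^2,
\]
where $W_0$ and $V_0$ are polynomials of order at least three. By Proposition \ref{reduction}, $\Ac$ is Morita equivalent to $E_W$, and $\Bc$ to $E_V$. If the two equations are right equivalent, we may take $V=W$, and then $\Ac$ and $\Bc$ are Morita equivalent.

Conversely, suppose that $\Ac$ and $\Bc$ are Morita equivalent. Take $K$ and $H$ from Proposition \ref{kernel}, and let $\fm_H$ be the maximal ideal of the finite dimensional local algebra $H$. The variables $x_i$ with $i>r$ and $y_j$ with $j>s$ vanish in $H$. Both $x_1,\ldots,x_r$ and $y_1,\ldots,y_s$ are bases of $\fm_H/\fm_H^2$. Hence $r=s$, and in $H$ we have
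\[
y_j=\varphi_j(x_1,\ldots,x_r)\qquad(j\le r)
\]
for polynomials $\varphi_j$ without constant term whose linear parts are linearly independent. Put $\varphi_j=x_j$ for $j>r$. Lemma \ref{key} gives
\[
W_0-V_0(\varphi_1,\ldots,\varphi_r)=W-V\circ\varphi\in J_W^2 .
\]
Setting $x_{r+1}=\cdots=x_n=0$, we see that the left hand side lies in $J_{W_0}^2$. By Lemma \ref{taylor}, $W_0$ is right equivalent to $V_0(\varphi_1,\ldots,\varphi_r)$, and hence to $V_0$. Thus $W$ and $V$ are right equivalent. Statements (1) and (2) follow at once.
\end{proof}

\begin{remark}\label{example}
In Theorem \ref{mainthm}(2), the two equations cannot be chosen independently, even when the two contractions are the same. Let $q=x_1^5+x_2^5$ and
\[
W_0=(x_1+x_2+x_1^2)\,\frac{q}{x_1+x_2},\qquad W=W_0+x_3^2+x_4^2 .
\]
The polynomial $W_0$ is a product of five smooth factors with distinct tangents. So near the origin, $W=0$ is an isolated $cA_4$ singularity with a projective small resolution \cite{Katz}.

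Suppose that the $A_\infty$-structures on $\Ac$ defined by $W$ and $2W$ were Morita equivalent. The proof above would give a change of coordinates $\psi$ with $W_0\circ\psi=2W_0$. Its linear part $\ell$ satisfies $q\circ\ell=2q$, so it preserves the zero locus $x_1x_2=0$ of the Hessian of $q$. Hence $\ell$ is $(ax_1,bx_2)$ or $(ax_2,bx_1)$, with $a^5=b^5=2$. Modulo $(x_1^4,x_2^4)$, the degree six part of $W_0$ is $-x_1^3x_2^3$, and that of $W_0\circ\psi$ is $-(ab)^3x_1^3x_2^3$. So $(ab)^3=2$. Then $(ab)^{15}$ equals both $32$ and $64$, a contradiction.
\end{remark}

\end{document}
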